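\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Higgs}{\calM_{\mathrm{Higgs}}}
\newcommand{\Rep}{\calM_{\mathrm{Rep}}}
\newcommand{\Conn}{\calM_{\mathrm{conn}}}
\newcommand{\Hod}{\calM_{\mathrm{Hod}}}
\newcommand{\MDH}{\calM_{\mathrm{DH}}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\longto}{\longrightarrow}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
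\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Maps between Deligne--Hitchin moduli spaces]{Torelli theorem
for dominant maps between Deligne--Hitchin moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the Deligne--Hitchin moduli spaces of two compact Riemann
surfaces $X$, $X'$ of genus at least two, for two nontrivial connected
semisimple complex groups. If there is a dominant meromorphic map from
one to the other, then $X'$ is isomorphic to $X$ or to its conjugate.
We determine all such maps, and in particular all biholomorphisms.
\end{abstract}

\maketitle

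\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g\geq2$, a
connected semisimple complex algebraic group $G\neq1$, and a class
$d\in\pi_1(G)$. Write $\Xbar$ for the conjugate surface, and
$\Rep^d(X,G)$ for the moduli space of representations
$\rho:\pi_1(X)\to G$ of type $d$. The \emph{Deligne--Hitchin moduli
space} $\MDH^d(X,G)$ is a complex space over $\CC\PP^1$. Its part over
$\CC^*$ is $\CC^*\times\Rep^d(X,G)$, and its fibers over $0$ and
$\infty$ are moduli spaces of Higgs bundles on $X$ and on $\Xbar$.

Biswas, G\'omez and Hoffmann \cite{BGH} proved that, in genus at least
three, a biholomorphism between two such spaces forces the two surfaces
to agree up to conjugation. We show that a dominant meromorphic map
\begin{equation*}
  F:\MDH^d(X,G)\dashrightarrow\MDH^{d'}(X',G')
\end{equation*}
is enough, in every genus at least two, and we find all these maps. By
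Theorem \ref{thm:MDH}, after conjugating $X'$ if necessary, they are
exactly the maps
\begin{equation*}
  F(\lambda,\rho)=(\phi(\lambda),f(\rho)),
\end{equation*}
where $\phi$ is a rational function fixing $0$ and $\infty$, and $f$ is
one of the finitely many \emph{geometric} maps of \S\ref{sec:geometric}.
The map $F$ is holomorphic if and only if $\phi$ has degree one. For
simple $G$, the geometric maps are
\begin{equation} \label{eq:simple}
  f(\rho)=\zeta\cdot(\tau\circ\rho\circ\sigma_*),
\end{equation}
where $\sigma:X'\to X$ is an isomorphism, $\tau:G\to G'$ is an isogeny
taking $d$ to $d'$, and $\zeta$ is a homomorphism from $\pi_1(X')$ to
the center of $G'$.

The theorem fails in genus one, and it fails for non-dominant maps.
However, if $G$ is simple and the dimension of the target is at most
that of the source, then every meromorphic map which does not factor
through $\CC\PP^1$ is dominant (Theorem \ref{thm:dichotomy}). We do not
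classify non-dominant maps in the other cases. Theorems \ref{thm:conn}
and \ref{thm:hodge} are the analogues of Theorem \ref{thm:MDH} for
connections and for $\lambda$--connections.

There are three key technical results. Proposition \ref{prop:forms}
says that a fiberwise exact holomorphic form near a Hitchin fiber
vanishes; this separates the variables $\lambda$ and $\rho$.
Proposition \ref{prop:finite} says that a generically finite morphism
between moduli spaces of connections is finite. Proposition
\ref{prop:iso} recovers the underlying bundle of a connection from the
algebraic structure of the moduli space.

The case $G=\SL(r,\CC)$ of \cite{BGH} goes back to \cite{BGHL}, and
variants appear in \cite{AG,HHZ}. Automorphisms homotopic to the
identity were shown to preserve the fibration over $\CC\PP^1$ in
\cite{BHR}. For $\SL(r,\CC)$, a Torelli theorem for connections is
proved in \cite{BMu}, and the automorphisms of the Higgs moduli space
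in genus at least three are found in \cite{Ba}. The automorphisms of
moduli spaces of bundles are known for vector bundles in genus at least
three \cite{KP,HR,BGM}, and for simple groups in genus at least four
\cite{Fr}. Section \ref{sec:bundles} follows the plan of \cite{BGM,Fr},
with additional arguments for low genus.

\section{The moduli spaces and their finite covers} \label{sec:moduli}

Throughout, $(X,G,d)$ and $(X',G',d')$ are as in the introduction, and
primed symbols refer to the second triple. We call $G$ \emph{simple} if
its Lie algebra $\fg$ is. The Killing form is
$\langle\cdot,\cdot\rangle$, and $n:=(g-1)\dim G$. Thus $n\geq3$, with
equality only for $g=2$ and $\fg=\mathfrak{sl}_2$.

A \emph{meromorphic map} will mean a holomorphic map defined outside a
closed analytic subset of codimension at least two. Our spaces are
normal, so this includes the meromorphic maps in the sense of Remmert.
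The map is \emph{dominant} if its image has an interior point.
Meromorphic functions can then be pulled back, by Levi's extension
theorem.

\subsection{$\lambda$--connections} \label{sec:hodge}
Let $\Hod^d(X,G)$ be the quasiprojective moduli space of semistable
triples $(\lambda,E,D)$, with $E$ a $G$--bundle of type $d$ and $D$ a
$\lambda$--connection on it \cite{Si,BGH}. The fibers over $\lambda=0$
and $\lambda=1$ are $\Higgs^d(X,G)$ and $\Conn^d(X,G)$. The first
contains the projective moduli space $\calM^d(X,G)$ of semistable
bundles. The second is biholomorphic to $\Rep^d(X,G)$, and we denote its
points by $\rho$. The word \emph{algebraic} will refer to the structure
of $\Conn^d(X,G)$, not to that of $\Rep^d(X,G)$.

The action $t\cdot(\lambda,E,D)=(t\lambda,E,tD)$ of $\CC^*$ identifies
the locus $\lambda\neq0$ with $\CC^*\times\Conn^d(X,G)$. Gluing
$\Hod^d(X,G)$ to $\Hod^{-d}(\Xbar,G)$ by
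$(\lambda,\rho)\mapsto(1/\lambda,\rho)$ gives $\MDH^d(X,G)$.
\emph{Conjugating} $X$ means replacing $(X,d,\lambda)$ by
$(\Xbar,-d,1/\lambda)$; this does not change the space.

\subsection{Passing to the universal cover of $G$} \label{sec:covers}
Let $\tilde G=\prod G_i$ be the universal cover of $G$, with simple
factors $G_i$ and center $C$. It is the derived group of a reductive
group with connected center. Take bundles for this larger group, with
fixed abelianization, whose adjoint bundles have type $d$, together
with $\lambda$--connections on the associated $\tilde G/C$--bundles.
(For $\SL(r,\CC)$, these are vector bundles of fixed determinant with
projective $\lambda$--connections.) We obtain irreducible normal spaces
\begin{equation*}
  N,\qquad M_0,\qquad M,\qquad \calH,\qquad Z,
\end{equation*}
which are finite covers of $\calM^d$, $\Higgs^d$, $\Conn^d$, $\Hod^d$
and $\MDH^d$, respectively. We have $M=\prod M_i$, where $M_i$ belongs
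to $G_i$; the other spaces are products or fiber products in the same
way. The finite group $\Gamma:=\rmH^1(X,C)$ acts faithfully on all of
them. The quotients by $\rmH^1(X,\pi_1(G))$ are the spaces of
\S\ref{sec:hodge}, and the quotients by $\Gamma$ are those for the
adjoint group. For a disc $\Delta\subseteq\CC$ centered at $0$, the
subscript $\Delta$ denotes the part lying over $\Delta$.

\subsection{Geometric maps} \label{sec:geometric}
Write the adjoint group of $G'$ as a product of simple groups $Q_j$. A
holomorphic map $f:\Conn^d(X,G)\to\Conn^{d'}(X',G')$ is
\emph{geometric} if there are biholomorphisms $\sigma_j:X'\to X$ and a
surjective homomorphism $(\tau_j)_j:G\to\prod Q_j$ such that the
$Q_j$--component of $f(\rho)$ is $\tau_j\circ\rho\circ\sigma_{j*}$ for
all $\rho$ and $j$. In particular, $X'\cong X$ if such a map exists.

Each pair $(\sigma_j,\tau_j)$ identifies the moduli spaces of $Q_j$ with
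the adjoint moduli spaces of a factor of $G$. These identifications lift
to the covers of \S\ref{sec:covers}, uniquely up to $\Gamma'$. We call
the lifts \emph{geometric isomorphisms}. So every geometric map is
induced by a projection of $Z$ onto some of its factors, followed by
geometric isomorphisms. It follows that there are finitely many, and
that each extends to a surjective holomorphic map
\begin{equation*}
  \hat f:\MDH^d(X,G)\longto\MDH^{d'}(X',G'),\qquad
  (\lambda,\rho)\longmapsto(\lambda,f(\rho)).
\end{equation*}

\subsection{Known properties}
We use the following facts.

\smallskip\noindent\textbf{(F1)}
The variety $M$ has dimension $2n$. It and its finite quotients are
biholomorphic to affine varieties. The singularities of $M/\Gamma$ are
symplectic \cite{HSS,Sh}, hence canonical. So regular forms on its
smooth locus extend to any resolution \cite[Theorem 1.4]{GKKP}.
Therefore their pullbacks under a dominant holomorphic map from a
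manifold are everywhere holomorphic.

\smallskip\noindent\textbf{(F2)}
The stable objects with only central automorphisms form smooth open
subsets $M^\circ$, $M_0^\circ$, $\calH^\circ$, $Z^\circ$, with
complements of codimension at least two. The manifold $M_0^\circ$ is
hyper-K\"ahler, with K\"ahler form $\varpi$ and holomorphic symplectic
form $\Omega$, and $Z^\circ$ is its twistor space \cite{Hi,Si}. Thus
$Z^\circ=\CC\PP^1\times M_0^\circ$ as a smooth manifold, and we identify
the cohomology groups of all fibers. The fiber over $\infty$ has the
conjugate complex structure, with K\"ahler form $-\varpi$. The
$(1,0)$--forms of the fiber over $t\in\CC$ are $\eta+t\kappa(\eta)$,
where $\eta$ is a $(1,0)$--form on $M_0^\circ$ and
$\kappa(\iota_v\Omega)$ is a fixed nonzero multiple of $\iota_v\varpi$,
for $v$ of type $(1,0)$ \cite[\S3(F)]{HKLR}.

\smallskip\noindent\textbf{(F3)}
Let $\chi_1,\ldots,\chi_r$ be basic invariant polynomials on $\fg$, of
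degrees $m_1\leq\cdots\leq m_r$. The Hitchin map
\begin{equation*}
  h:M_0\longto B:=\textstyle\bigoplus_i\rmH^0(X,K_X^{m_i})\cong\CC^n
\end{equation*}
is proper, with fibers of dimension $n$. A general fiber $A$ is a
Lagrangian abelian variety in $M_0^\circ$, along which $h$ is
submersive. A general $E\in N$ is \emph{very stable}: it has no nonzero
nilpotent Higgs field. See \cite{Fa} and \cite[\S2.10]{BD}.

\smallskip\noindent\textbf{(F4)}
Every $\CC^*$--orbit in $\calH$ has a limit as $t\to0$, and
$\overline M:=(\calH\setminus h^{-1}(0))/\CC^*$ is a complete variety
containing $M$ \cite[\S\S10--11]{Si}. A suitable power of $\lambda$
defines a Cartier divisor $D_\infty$ with support
$\overline M\setminus M$. This support maps onto the weighted projective
space $\PP(B)$, of dimension $n-1$, and on it $\calO(D_\infty)$ is the
pullback of an ample line bundle. In particular $D_\infty$ is nef. The
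same holds for $\overline M/\Gamma$.

\smallskip\noindent\textbf{(F5)}
Let $G$ be simple, and let $N^{\rs}\subseteq N$ consist of the stable
bundles with only central automorphisms. If $n>3$, the complements of
$N^{\rs}\subseteq N$ and of $T^*N^{\rs}\subseteq M_0$ have codimension
at least two, and likewise on the moduli stacks
\cite[Theorem II.6]{Fa}. By \cite{AB}, $M^\circ$ is then simply
connected, with $b_2(M^\circ)=1$.

If $n=3$ and $d$ is nontrivial (the \emph{odd case}), then $M=M^\circ$
is smooth and simply connected, with $b_2=1$ \cite{Hi}. If $n=3$ and $d$
is trivial (the \emph{even case}), the singular locus of $M$ is the
$4$--dimensional locus of reducible connections. Again
$b_2(M^\circ)=1$, but $\pi_1(M^\circ)=\ZZ/2$. The corresponding normal
double cover of $M$ has exactly sixteen singular points \cite{FM}.

So for every $G$ we have $b_1(M^\circ)=0$, which implies that
$\Pic(M^\circ)\otimes\QQ$ injects into $\rmH^2(M^\circ,\QQ)$. The
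K\"ahler classes of the factors form a basis of $\rmH^2(M^\circ,\CC)$.
Hence this group injects into $\rmH^2(A,\CC)$.

\smallskip\noindent\textbf{(F6)}
Let $G$ be simple. The connections on semistable bundles form an open
set $M^{\sst}\subseteq M$ with complement of codimension at least two,
and the forgetful morphism $\pi:M^{\sst}\to N$ is surjective. Let
$\calL$ be the ample line bundle on $N$ given by a suitable power of
$\det\rmH^1(X,\ad E)$. Over $N^{\rs}$, the map $\pi$ is the affine
bundle of connections on $\calL$ \cite[Lemma IV.4]{Fa}. So $\pi^*\calL$
has a tautological algebraic connection $\nabla$ there. The construction
works for arbitrary families of connections \cite[\S4]{BF}, and hence
$(\pi^*\calL,\nabla)$ extends to the smooth locus of $M$. The curvature
$\omega$ is a $\Gamma$--invariant symplectic form, a multiple of the
Atiyah--Bott--Goldman form. For general $G$, we write $\omega_i$ for the
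form coming from $M_i$.

\section{Differential forms near a Hitchin fiber} \label{sec:forms}

\begin{proposition} \label{prop:forms}
  Let $U\subseteq\calH^\circ$ be a connected open set containing a
  general Hitchin fiber $A$. Let $\beta$ be a holomorphic relative
  $p$--form on $U$ over $\CC$, with $p\geq1$. If $\beta$ is exact on the
  fiber over every $t\neq0$, then $\beta=0$.
\end{proposition}
\begin{proof}
  Suppose that $\beta\neq0$. Shrink $U$ to
  $\Delta\times h^{-1}(\text{ball})$ in the trivialization of (F2), and
  let $\beta_t$ be the restriction to the fiber over $t$. After dividing
  by a power of $\lambda$, we have $\beta_0\neq0$. Let $h_1,\ldots,h_n$
  be the components of $h$. Let $k$ be maximal such that $\beta_0$ lies
  in the $k$--th power of the ideal generated by the $dh_i$. After
  replacing $A$ by a nearby fiber, the class of $\beta_0$ along $A$
  modulo the next power is
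  \begin{equation*}
    \sum_{|J|=k}dh_J\wedge\beta_J\neq0,\qquad
    \beta_J\in\rmH^0(A,\Omega_A^{p-k}).
  \end{equation*}
  Put $\kappa_i:=\kappa(dh_i)|_A$. By (F2), we can write
  $\beta_t=\bigwedge^p(1+t\kappa)(b_t)$, with $(p,0)$--forms $b_t$
  tending to $\beta_0$. The $dh_i$ restrict to zero on $A$. Hence the
  component of type $(p-k,k)$ of $\beta_t|_A$ is
  \begin{equation*}
    t^k\Big(\sum_{|J|=k}\kappa_J\wedge\beta_J+o(1)\Big)
    \qquad(t\to0).
  \end{equation*}
  Averaging over the translations of $A$ preserves types and kills exact
  forms. So $\sum\kappa_J\wedge\beta_J$ has average zero.

  The Hamiltonian vector fields $v_i$ of the $h_i$ restrict to a basis
  of the holomorphic vector fields on $A$, and $\kappa_i$ is a nonzero
  multiple of $\iota_{v_i}(\varpi|_A)$. As $\varpi|_A$ is K\"ahler, the
  $\kappa_i$ are $\bar\partial$--closed, and their classes form a basis
  of $\rmH^{0,1}(A)$. Thus $\sum\kappa_J\wedge\beta_J$ has nonzero
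  Dolbeault class. But a $\bar\partial$--closed form on a torus has the
  same Dolbeault class as its average, a contradiction.
\end{proof}

\begin{corollary} \label{cor:algebraic}
  On $M^\circ$, all regular algebraic functions are constant, and all
  algebraic $1$--forms vanish. The classes $[\omega_i]$ form a basis of
  $\rmH^2(M^\circ,\CC)$, and every closed algebraic $2$--form is a
  linear combination of the $\omega_i$.
\end{corollary}
\begin{proof}
  Pull an algebraic form back to $\CC^*\times M^\circ$. After
  multiplication by a power of $\lambda$, it extends to $\calH^\circ$.
  So an algebraic form which is exact as a smooth form is zero, by
  Proposition \ref{prop:forms}. Applied to differentials, this shows
  that functions are constant and $1$--forms are closed. The rest
  follows from the Betti numbers in (F5).
\end{proof}

For vector bundles, the statement about functions is known; see
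\cite{BR}. The rank one analogue of part (2) below is proved in
\cite{Hu}. Our proof of (2) uses the familiar remark that antipodal
fibers of a twistor space impose opposite positivity conditions.

\begin{corollary} \label{cor:divisors}
  \begin{enumerate}
    \item A meromorphic function on $\calH_\Delta$ whose poles lie on
      an effective divisor of class $0\in\rmH^2(M^\circ,\QQ)$ is a
      function of $\lambda$.
    \item Every meromorphic function on $Z$ is a rational function
      of $\lambda$.
    \item If $S\subset M$ is an algebraic prime divisor, then
      $\overline S\cap D_\infty$ maps onto $\PP(B)$. The same holds for
      $M/\Gamma$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (1) Let $u$ be the function. Remove the fiber $\lambda=0$ from the
  divisor, and choose a general Hitchin fiber $A$ not contained in what
  remains. An effective divisor of class zero on $A$ is empty. So some
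  $\lambda^ku$ is holomorphic near $A$. Its relative differential
  vanishes there by Proposition \ref{prop:forms}, and hence everywhere.

  (2) Let $P$ be the polar divisor with all fibers removed. Choose $A$
  such that $P$ contains neither $\{0\}\times A$ nor
  $\{\infty\}\times A$. The volume of $P\cap(\{0\}\times A)$ is a
  positive multiple of $\int_A[P]\wedge\varpi^{n-1}$. At $\infty$, the
  orientation of $A$ changes by $(-1)^n$ and $\varpi^{n-1}$ changes by
  $(-1)^{n-1}$. So the volume of $P\cap(\{\infty\}\times A)$ is a
  negative multiple of the same integral. Both intersections are
  therefore empty, and we conclude as in (1).

  (3) Otherwise the closure of $\CC^*\times S$ in $\calH$ misses a
  general Hitchin fiber. By (F5), the class of $S$ is zero, and a
  multiple of $S$ is the divisor of a regular function on $M^\circ$.
  This contradicts Corollary \ref{cor:algebraic}. For $M/\Gamma$, take
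  inverse images.
\end{proof}

\section{Isomorphisms between moduli spaces of bundles}
\label{sec:bundles}

In this section $G$ and $G'$ are simple. For $E\in N^{\rs}$ and
$x\in X$, we have the evaluation map
\begin{equation*}
  \ev_x:H_E:=\rmH^0(X,\ad E\otimes K_X)=T_E^*N
  \longto(\ad E\otimes K_X)_x .
\end{equation*}
We identify its target with $\fg$ by local trivializations.

\begin{proposition} \label{prop:evaluation}
  Let $E\in N$ be general.
  \begin{enumerate}
    \item The map $\ev_x$ is surjective for general $x\in X$.
    \item If $n>3$, there is no $x\in X$ for which the image of $\ev_x$
      is orthogonal to an element of the minimal nonzero nilpotent
      orbit.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) We work with the adjoint group. By Serre duality and
  semicontinuity, it suffices to find one bundle $E$ of type $d$ and one
  point $y$ with $\rmH^0(X,\ad E(y))=0$.

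  Let $G_c\subset\tilde G$ be a maximal compact subgroup. By Got\^o's
  theorem, every element of $G_c$ is a commutator. Write $d$ as the
  commutator of two elements which are not both central. Assign them to
  the first pair of standard generators of $\pi_1(X)$, and $1$ to the
  others. This gives a flat adjoint bundle $E_0$ of type $d$ with
  nontrivial abelian unitary monodromy. So $\ad E_0$ is the direct sum
  of $\fa\otimes\calO_X$ and of nontrivial line bundles of degree zero,
  where $\fa\neq\fg$ is the complexified Lie algebra of a closed
  subgroup $R\subset G_c$. Choose $y$ general, so that
  \begin{equation*}
    \rmH^0(X,\ad E_0(y))=\fa\qquad\text{and}\qquad
    \rmH^0(X,\calO_X(2y))=\CC .
  \end{equation*}
  A maximal torus of $G_c$ acts on $G_c/R$ with finite kernel, and hence
  with finite generic stabilizer. So there is $v\in\mathrm{Lie}(G_c)$
  which commutes with no nonzero element of $\fa$.

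  Take a coordinate $z$ at $y$ and a flat trivialization near $y$. Let
  $E_t$ be obtained by regluing $E_0$ around $y$ with $\exp(tv/z)$.
  Suppose that $\rmH^0(X,\ad E_t(y))\neq0$ for all $t$. Then there is a
  family of sections $s=\sum t^js_j$ of $\ad E_0$ over
  $X\setminus\{y\}$, with $s_0\neq0$, such that $\exp(t\ad(v)/z)s$ has
  at most a simple pole at $y$. The coefficients of $t^0$ and $t^1$ show
  that $s_0,s_1\in\fa$. The coefficient of $t^2$ then gives
  $s_2=-[v,[v,s_0]]/2z^2+O(1/z)$. With the bar denoting conjugation with
  respect to $G_c$, the function
  \begin{equation*}
    \langle s_2,\overline{s_0}\rangle
    =\big\langle[v,s_0],\overline{[v,s_0]}\big\rangle/2z^2+O(1/z)
  \end{equation*}
  has a double pole at $y$ and no other pole. This contradicts the
  choice of $y$.

  (2) By Serre duality, $e\in\fg$ is orthogonal to $\ev_x(H_E)$ if and
  only if it is the polar coefficient of some $s\in\rmH^0(X,\ad E(x))$.
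  Suppose that such $x$, $e$, $s$ exist for general $E$, with $e$ in the
  minimal orbit. Let $\mu$ be the dimension of that orbit. By generic
  smoothness, we may let $x$ and $s$ vary holomorphically with $E$ on a
  small open set, on which $dx$ has constant rank.

  Let $H_0\subseteq H_E$ consist of all $\theta$ with
  $\theta(x)\perp[\fg,e]$, that is, with $[e,\theta(x)]=0$. It has
  codimension at most $\mu-1$, because $e\in[\fg,e]$ is orthogonal to
  every $\theta(x)$. For $\theta\in H_0$, we have $[s,\theta]\in H_E$.
  Represent a tangent vector in the kernel of $dx$ by an
  $\ad E$--valued $(0,1)$--form $\xi$ which vanishes near $x$. The
  derivative $\dot s$ in this direction satisfies
  $\bar\partial\dot s=-[\xi,s]$ away from $x$. It has at most a simple
  pole at $x$, with coefficient in $[\fg,e]$. By Stokes' theorem,
  \begin{equation*}
    \int_X\langle\xi,[s,\theta]\rangle
    =\pm2\pi i\Res_x\langle\dot s,\theta\rangle=0
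    \qquad\text{for }\theta\in H_0 .
  \end{equation*}
  Hence $\dim[s,H_0]\leq1$, and so $\dim[s,H_E]\leq\mu$. By (1), the
  adjoint orbit of $s(y)$ has dimension at most $\mu$ for general $y$.

  As $E$ is very stable and $\rmH^0(X,K_X(-x))\neq0$, the element $s(y)$
  is not nilpotent. Its orbit thus has dimension at least $2\dim G/P$,
  where $P\neq G$ is a parabolic subgroup whose Levi factor is the
  centralizer of the semisimple part. Equality holds only if $s(y)$ is
  semisimple. Now $2\dim G/P$ is the dimension of the Richardson orbit
  of $P$, and the minimal orbit is Richardson only for
  $\fg=\mathfrak{sl}_{r+1}$ and $G/P=\PP^r$ \cite{CM}. So $E$ is a
  vector bundle $V$ of rank $r+1$, and $s(y)$ is semisimple with
  eigenvalues $ra,-a,\ldots,-a$.

  The function $\mathrm{tr}(s^2)$ has at most one simple pole, so $a$ is
  constant. Then $s+a:V\to V(x)$ has rank one. This gives a line
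  subbundle $L$ and a quotient line bundle $Q$ of $V$ with
  $\deg Q\leq\deg L+1$. Very stability gives
  $\Hom(V/L,L\otimes K_X)=0$, and dually for $Q$. By Riemann--Roch,
  \begin{align*}
    \deg V-(r+1)\deg L&\geq r(g-1),\\
    (r+1)\deg Q-\deg V&\geq r(g-1).
  \end{align*}
  Adding these, we get $r+1\geq2r(g-1)$, which means that $n=3$.
\end{proof}

Let $\fg^{\irr}\subset\fg$ be the set of irregular elements. By
\cite{Ko}, it is the critical locus of $\chi=(\chi_1,\ldots,\chi_r)$.
Its components have codimension three. They are the closures of the
sets $G\cdot\ker\alpha$, for roots $\alpha$ of a Cartan subalgebra
$\ft$.

\begin{proposition} \label{prop:linear}
  Let $\psi:\fg\to\fg'$ be a linear isomorphism. Assume that
  $\psi(\fg^{\irr})=(\fg')^{\irr}$ if $\dim\fg>3$, and that $\psi$
  preserves the nilpotent cones if $\dim\fg=3$. Then $\psi$ is a scalar
  multiple of an isomorphism of Lie algebras.
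\end{proposition}
\begin{proof}
  We claim that the linear stabilizer of the cone in question has Lie
  algebra $\CC\oplus\ad\fg$. This is clear if $\dim\fg=3$. Otherwise,
  let $T$ belong to that Lie algebra. At a general point $\xi$ of
  $\ker\alpha$, the tangent space of $\fg^{\irr}$ is
  $\ker\alpha+[\fg,\xi]$. So the composition of $T|_{\ft}$ with the
  orthogonal projection to $\ft$ preserves all root hyperplanes. As the
  root system is irreducible, this composition is a scalar $a(\ft)$.

  In particular, $\langle T\xi,\xi\rangle$ vanishes at all regular
  semisimple points of the quadric $\langle\xi,\xi\rangle=0$. These are
  dense in the quadric, since the rank is at least two. Hence $a(\ft)$
  is a constant $a$, and $(T-a)\xi\in[\fg,\xi]$ for all regular
  semisimple $\xi$. By Dixmier's theorem \cite{Di}, a polynomial vector
  field on $\fg$ which kills all invariant polynomials has the form
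  $\xi\mapsto[Y(\xi),\xi]$ with $Y$ polynomial. Taking linear parts
  gives $T-a\in\ad\fg$, as claimed.

  So $\psi\circ\ad(\xi)\circ\psi^{-1}=\ad(\psi_0\xi)$ for an isomorphism
  of Lie algebras $\psi_0$. By Schur's lemma, $\psi_0^{-1}\psi$ is a
  scalar.
\end{proof}

\begin{proposition} \label{prop:bundles}
  Let $\bar f:N\to N'$ be an isomorphism. In the even case, assume that
  it preserves the strictly semistable loci. Then $\bar f$ is a
  geometric isomorphism.
\end{proposition}
\begin{proof}
  For $n=3$, we use the description of $N$ in \cite{NR}. In the even
  case $N=\PP^3$, and the strictly semistable locus is the Kummer
  surface of the Jacobian $J$, embedded by $|2\Theta|$. The isomorphism
  of Kummer surfaces lifts to $J\to J'$. After translating by an element
  of $\Gamma'=J'[2]$, it is an isomorphism of polarized abelian
  varieties. By the classical Torelli theorem, it comes from an
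  isomorphism of curves. The Kummer surface spans $\PP^3$, so $\bar f$
  is geometric.

  In the odd case, $N$ is the base locus of a pencil of quadrics in
  $\PP^5$, and $X$ is the double cover of the pencil branched at its six
  singular members. Isomorphisms are linear, so $X'\cong X$. Those
  acting trivially on the pencil are the $32$ sign changes, whence
  $|\Aut N|\leq16|\Aut X|$. This is already the number of geometric
  automorphisms, because $|\Gamma|=16$ and $\Aut X$ acts faithfully on
  $\rmH^3(N/\Gamma,\QQ)\cong\rmH^1(X,\QQ)$.

  Now let $n>3$. Write $(E,\theta)\mapsto(E',\theta')$ for the map of
  cotangent bundles induced by $\bar f$. By (F3) and (F5), the regular
  functions on $T^*N^{\rs}$ are those on $B$. So there is a
  $\CC^*$--equivariant isomorphism $\gamma:B\to B'$ with
  $h'(E',\theta')=\gamma(h(E,\theta))$. The highest weight $m:=m_r$ is
  the same on both sides, and $m_{r-1}<m$. For weight reasons, there is
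  a linear isomorphism $\gamma_0$ with
  \begin{equation*}
    \gamma(b+v)=\gamma(b)+\gamma_0(v)\qquad
    \text{for }b\in B,\ v\in\rmH^0(X,K_X^m).
  \end{equation*}

  \emph{Critical points.}
  A point $(E,\theta)$ is critical for $h$ if and only if
  $\theta(x)\in\fg^{\irr}$ for some $x$. Indeed, if $\theta(x)$ is
  irregular, then $dh$ followed by evaluation at $x$ is not surjective.
  If $\theta$ is everywhere regular, then $d\chi$ identifies the
  cokernel of $\ad\theta:\ad E\to\ad E\otimes K_X$ with
  $\bigoplus K_X^{m_i}$. The tangent space is the first hypercohomology
  of this complex, and it surjects onto the sections of the cokernel.

  \emph{The discriminant.}
  Let $\delta\in\CC[\chi_1,\ldots,\chi_r]$ be the discriminant. It is
  reduced, and monic in $\chi_r$ up to a constant \cite[Lemma 1.4]{Fr}.
  As a function on $\fg$, it vanishes to second order on $\fg^{\irr}$.
  Let $\Sigma\subsetneq B$ be the closed set of all $b$ for which the
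  pluricanonical form $\delta(b)$ has a multiple zero. It contains the
  critical values of $h$ on $T^*N^{\rs}$. By monicity, the locus
  $\delta(b)\equiv0$ has codimension at least $h^0(K_X^m)\geq5$.

  Let $b$ be a general point of a divisorial component of $\Sigma$, and
  let $x$ be any multiple zero of $\delta(b)$. Then
  \begin{equation} \label{eq:tangent}
    T_b\Sigma\supseteq\{\dot b\in B:\dot b(x)=0\}.
  \end{equation}
  If $d\delta_{b(x)}=0$, this holds because $b+\dot b\in\Sigma$ for all
  these $\dot b$. If $d\delta_{b(x)}\neq0$, let the multiple zero $x$
  move with $b\in\Sigma$, and differentiate the equation
  $\delta(b)(x)=0$. This gives the more precise formula
  \begin{equation} \label{eq:conormal}
    T_b\Sigma=\{\dot b\in B:d\delta_{b(x)}(\dot b(x))=0\}.
  \end{equation}

  \emph{The curve.}
  Fix a component of $\fg^{\irr}$. Let $\calC$ consist of the triples
  $(E,\theta,x)$ such that $\ev_x$ is surjective and $\theta(x)$ lies in
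  this component. By Proposition \ref{prop:evaluation}(1), $\calC$ is
  irreducible of dimension $2n-2$. For dimension reasons, its general
  point has $\delta(b)\not\equiv0$, where $b=h(E,\theta)$. For such $b$,
  the everywhere regular Higgs fields are dense in $h^{-1}(b)$
  \cite[Proposition 4.16.1]{Ng}; this statement reduces to affine
  Springer fibers, so it holds for the twist by $K_X$. Hence the general
  fibers of $\calC\to B$ have dimension at most $n-1$, and $\calC$
  dominates a divisorial component of $\Sigma$.

  Let $(E,\theta,x)\in\calC$ be general. Then
  $\partial\delta/\partial\chi_r$ does not vanish at $b(x)$. By
  \eqref{eq:conormal}, $T_b\Sigma$ meets $\rmH^0(X,K_X^m)$ in the
  hyperplane $\rmH^0(X,K_X^m(-x))$. The point $(E',\theta')$ is
  critical, so $\theta'(x')$ is irregular for some $x'$. Moreover
  $\gamma(b)$ is a general point of a divisorial component of $\Sigma'$.
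  Now \eqref{eq:tangent} yields
  \begin{equation*}
    \gamma_0\,\rmH^0(X,K_X^m(-x))=\rmH^0(X',K_{X'}^m(-x')).
  \end{equation*}
  Both $m$--canonical systems are very ample, since $n>3$. So $\gamma_0$
  induces an isomorphism $X\to X'$ which takes $x$ to $x'$. We use it to
  identify $X'$ with $X$.

  \emph{The bundle.}
  Let $E$ and $x$ be general. By the above, applied to $\bar f$ and its
  inverse, the linear isomorphism $H_E\to H_{E'}$ matches the inverse
  images of the irregular loci under $\ev_x$. The translations
  preserving $\fg^{\irr}$ form a proper ideal of $\fg$, which is zero.
  So $\ker\ev_x$ is the group of translations preserving
  $\ev_x^{-1}(\fg^{\irr})$, and the two kernels correspond. We obtain a
  rational isomorphism $\psi:\ad E\dashrightarrow\ad E'$ over $X$ with
  $\psi(\theta)=\theta'$ for all $\theta\in H_E$.

  At general $x$, it satisfies the hypothesis of Proposition
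  \ref{prop:linear}; for $\dim\fg=3$, this is because $\gamma=\gamma_0$.
  Thus $\psi=a\psi_0$, where $a$ is a rational function on $X$ and
  $\psi_0$ preserves brackets. The map $h:H_E\to B$ is surjective by
  very stability, and
  $\langle\theta',\theta'\rangle=a^2\langle\theta,\theta\rangle$. So
  multiplication by $a^2$ preserves $\rmH^0(X,K_X^2)$, and $a$ is
  constant.

  Now let $x\in X$ be arbitrary. By the Cartan decomposition, $\psi_0$
  is given in suitable formal trivializations at $x$ by $z^\nu$, with
  $\nu$ a dominant coweight. If $\nu\neq0$, it multiplies the lowest
  root space by a negative power of $z$. Since $\psi_0(\theta)$ is
  holomorphic, every $\theta(x)$ is then orthogonal to a highest root
  vector. This contradicts Proposition \ref{prop:evaluation}(2). Hence
  $\psi_0$ is an isomorphism of Lie algebra bundles.

  There are only finitely many isomorphisms $\fg\to\fg'$ up to inner
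  automorphisms. So one of them induces a map $N/\Gamma\to N'/\Gamma'$
  which is covered by $\bar f$ on a Zariski dense set, and therefore
  everywhere.
\end{proof}

\section{Morphisms between moduli spaces of connections}
\label{sec:connections}

\begin{proposition} \label{prop:finite}
  If $n=n'$, then every dominant algebraic morphism
  $f:M\to Y:=M'/\Gamma'$ is finite.
\end{proposition}
\begin{proof}
  Choose a smooth projective variety $W$ with a birational morphism
  $p:W\to\overline M$ such that $q:=f\circ p$ is a morphism to
  $\overline{M'}/\Gamma'$. The divisors $P:=p^*D_\infty$ and
  $Q:=q^*D'_\infty$ are effective and nef. As $f$ is a morphism,
  $\Supp Q\subseteq\Supp P$. Let $L$ be ample on $W$. On each of its own
  components, $P$ is pulled back from $\PP(B)$, which has dimension
  $n-1$. So $P^{n+1}\cdot L^{n-1}=0$.

  Let $S$ be a component of $P$. Choose $c$ such that $cP-S$ and $cP-Q$
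  are effective. Replacing one factor at a time, starting with $S$, we
  get
  \begin{equation*}
    S\cdot Q^n\cdot L^{n-1}\leq c^{n+1}P^{n+1}\cdot L^{n-1}=0 .
  \end{equation*}
  If $q(S)$ were a divisor meeting $Y$, then $Q|_S$ would be an
  effective divisor mapping onto $\PP(B')$, by Corollary
  \ref{cor:divisors}(3). The left hand side would then be positive. We
  conclude that $R:=Y\cap q(\Supp P)$ has codimension at least two.

  Over $Y\setminus R$, the map $f$ is proper. It is even finite there,
  because $M$ is Stein. Let $\widehat Y$ be the normalization of $Y$ in
  $\CC(M)$. Then the birational morphism $M\to\widehat Y$ has an inverse
  outside a subset of codimension at least two in $\widehat Y$. By (F1)
  and Riemann's extension theorem, this inverse extends holomorphically
  to $\widehat Y$. So $M\to\widehat Y$ is bijective, and hence an
  isomorphism.
\end{proof}

\begin{proposition} \label{prop:iso}
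  Let $G$ and $G'$ be simple. Then every algebraic isomorphism
  $f:M\to M'$ is a geometric isomorphism.
\end{proposition}
\begin{proof}
  Identify $M'$ with $M$ by $f$. We write $\calL$, $\calL'$ also for the
  line bundles on the smooth locus given by (F6). By (F5) and Corollary
  \ref{cor:algebraic}, there is an isomorphism $(\calL')^a\cong\calL^b$
  with $a>0$ and $b\neq0$. It respects the connections, since there are
  no algebraic $1$--forms. Large powers of $\calL$ and of $\calL'$ have
  at least two independent sections, and regular functions are constant.
  Therefore $b>0$.

  Choose a transcendence basis $x_1,\ldots,x_n$ of $\CC(N)$ and a
  rational section $s\neq0$ of $\calL$ on $N$. By (F6),
  \begin{equation*}
    \alpha:=\nabla s/s=\sum p_i\,dx_i,\qquad
    \CC(M)=\CC(N)(p_1,\ldots,p_n).
  \end{equation*}
  For $w\in\CC(M)$, let $\deg w$ be the degree in the $p_i$ of the
  numerator minus that of the denominator. The Euler field
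  $\eta=\sum p_i\,\partial/\partial p_i$ is characterized by
  $\iota_\eta d\alpha=\alpha$. For all $w\neq0$, it satisfies
  \begin{equation} \label{eq:euler}
    \deg\big(\eta(w)-(\deg w)\,w\big)<\deg w .
  \end{equation}
  Define $s'$, $\alpha'$, $p_i'$, $\deg'$ and $\eta'$ in the same way,
  and put $u:=(s')^a/s^b\in\CC(M)$. Then $a\alpha'=b\alpha+du/u$, and
  consequently
  \begin{equation*}
    \eta'-\eta=\frac1{bu}\sum_i\Big(
    \frac{\partial u}{\partial x_i}\frac{\partial}{\partial p_i}
    -\frac{\partial u}{\partial p_i}\frac{\partial}{\partial x_i}\Big).
  \end{equation*}
  This derivation strictly lowers $\deg$. Hence \eqref{eq:euler} also
  holds with $\eta'$ in place of $\eta$. If $w\neq0$ is a homogeneous
  polynomial of degree $j$ in the $p_i'$ over $\CC(N')$, then
  $\eta'(w)=jw$, and so $\deg w=j$. Taking sums and quotients, we obtain
  $\deg=\deg'$.

  For a regular section $t\neq0$ of $\calL^k$ on the smooth locus,
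  $t/s^k$ is a polynomial in the $p_i$; call its degree $\deg t$. It is
  zero exactly if $t$ comes from a rational section on $N$. That section
  is then regular, as $\pi$ is surjective and $N$ is normal. For
  sections of $\calL^{bk}=(\calL')^{ak}$, we have
  $\deg t=\deg't+k\deg u$. For large $k$, both $\deg t$ and $\deg't$
  have minimum zero, so $\deg u=0$. Thus $f$ identifies the graded rings
  \begin{equation*}
    \bigoplus_k\rmH^0(N,\calL^{bk})\qquad\text{and}\qquad
    \bigoplus_k\rmH^0(N',(\calL')^{ak}).
  \end{equation*}
  This gives an isomorphism $\bar f:N\to N'$ with
  $\pi'\circ f=\bar f\circ\pi$ wherever both sides are defined. In the
  even case, the strictly semistable locus is the image under $\pi$ of
  the singular locus of $M$, so $\bar f$ preserves it.

  By Proposition \ref{prop:bundles}, we may compose with a geometric
  isomorphism and assume that $f$ is an automorphism of $M$ with
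  $\pi\circ f=\pi$. Then $f^*\calL=\calL$ and $f^*s=s$. As before
  $f^*\nabla=\nabla$, so $f^*\alpha=\alpha$. Hence $f$ fixes $\CC(N)$
  and all the $p_i$, and it is the identity.
\end{proof}

\section{Torelli theorems} \label{sec:torelli}

We return to arbitrary semisimple $G$ and $G'$, and to any genera
$g,g'\geq2$.

\begin{theorem} \label{thm:conn}
  Every dominant algebraic morphism from $\Conn^d(X,G)$ to
  $\Conn^{d'}(X',G')$ is geometric. If there is one, then $X'\cong X$.
\end{theorem}
\begin{proof}
  It suffices to treat a dominant morphism $f:M\to Y=M'/\Gamma'$ with
  $G'$ simple, and to show that it is induced by a geometric isomorphism
  from one factor $M_i$ to $M'$. For general $G'$, dominance then forces
  different factors of $G'$ to use different factors of $G$.

  By (F1) and Corollary \ref{cor:algebraic}, we have
  $f^*\omega'=\sum c_i\omega_i$. At a general point $df$ is surjective,
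  so its kernel is the kernel of $f^*\omega'$. Hence $f$ does not depend
  on the factors with $c_i=0$. After discarding them, $n=n'$, and $f$ is
  finite by Proposition \ref{prop:finite}. It is also
  \emph{quasi-\'etale}, that is, \'etale in codimension one, because
  $f^*\omega'$ is nondegenerate. The same is true of $M'\to Y$.

  Let $n>3$. Then $(M')^\circ$ is simply connected. By purity of the
  branch locus, $M'\to Y$ factors through a finite quasi-\'etale map
  $M'\to M$. This gives $b_2(M^\circ)\leq1$, so only one factor is left.
  Then $M^\circ$ is simply connected too, and $M\cong M'$ over $Y$.

  Let $n=3$; again there is only one factor. The universal
  quasi-\'etale covers of $M$ and $M'$ are both equal to that of $Y$. By
  (F5), this cover is smooth in the odd case and singular in the even
  case. So $M$ and $M'$ belong to the same case, and in the odd case
  $M\cong M'$ over $Y$. In the even case, $M$ is the quotient of the
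  cover by an involution with a $4$--dimensional fixed locus. This
  involution induces an element of $\Gamma'$. The fixed points in $M'$
  of a nontrivial element of $\Gamma'$ are induced from a double cover
  of $X'$, and form a set of dimension two. So the element is trivial,
  and again $M\cong M'$ over $Y$.

  In all cases, Proposition \ref{prop:iso} finishes the proof.
\end{proof}

\begin{theorem} \label{thm:hodge}
  Let $\Delta$ be $\CC$ or a disc centered at $0$. Every dominant
  meromorphic map $F$ from $\Hod^d(X,G)_\Delta$ to $\Hod^{d'}(X',G')$
  has the form $F(\lambda,\rho)=(\phi(\lambda),f(\rho))$, where $f$ is
  geometric and $\phi$ is a nonconstant holomorphic function with
  $\phi(0)=0$. If there is such a map, then $X'\cong X$.
\end{theorem}
\begin{proof}
  Pull $F$ back to $\calH_\Delta$. By Corollary \ref{cor:divisors}(1),
  we have $\lambda'\circ F=\phi(\lambda)$, and $\phi$ is nonconstant by
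  dominance. By the identity theorem, we may shrink $\Delta$. If
  $\phi(0)\neq0$, we may assume that $F$ takes values in
  $\CC^*\times\Rep^{d'}(X',G')$. Then $F$ is given by holomorphic
  functions, so it depends only on $\lambda$, which is absurd.

  So $\phi(0)=0$, and we may assume that $\phi$ has no zero in
  $\Delta^*=\Delta\setminus\{0\}$. By (F1), the second component of $F$
  extends to a holomorphic map
  \begin{equation*}
    f:\Delta^*\times M\longto\Conn^{d'}(X',G').
  \end{equation*}
  Let $\beta$ be the pullback under $f$ of the symplectic form
  $\sum\omega'_j$ of $M'/\Gamma'$. It is a closed holomorphic $2$--form
  on $\Delta^*\times M^\circ$, by (F1). It is also the pullback under
  $F$ of a rational form, so it has at most a pole along $\lambda=0$.
  Its class on the fibers is constant, say $\sum c_i[\omega_i]$.

  Proposition \ref{prop:forms}, applied after multiplying by a power of
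  $\lambda$, shows that $\beta-\sum c_i\omega_i$ vanishes on the fibers.
  So it equals $d\lambda\wedge\eta$, where
  $\eta=\iota_{\partial/\partial\lambda}\beta$. The form $\eta$ is
  closed on the fibers, and hence exact on them by (F5). It has at most
  a pole along $\lambda=0$, because $\lambda\,\partial/\partial\lambda$
  generates the $\CC^*$--action. By Proposition \ref{prop:forms} again,
  $\eta=0$. At a general point, the kernel of $\beta$ is that of $df$.
  Therefore $f$ does not depend on $\lambda$.

  Let $w$ be a rational function on $\Conn^{d'}(X',G')$, viewed as a
  $\CC^*$--invariant rational function on $\Hod^{d'}(X',G')$. Then
  $w\circ f=w\circ F$ is meromorphic on $\calH_\Delta$. Being invariant,
  it is meromorphic on $\calH$, and descends to a meromorphic function
  on the complete variety $\overline M$. So it is rational. Thus the
  holomorphic map $f$ is algebraic, and Theorem \ref{thm:conn} applies.
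\end{proof}

\begin{theorem} \label{thm:MDH}
  Let $F:\MDH^d(X,G)\dashrightarrow\MDH^{d'}(X',G')$ be a dominant
  meromorphic map. Then $X'\cong X$ or $X'\cong\Xbar$. More precisely,
  after conjugating $X'$ if necessary,
  \begin{equation*}
    F(\lambda,\rho)=(\phi(\lambda),f(\rho))
  \end{equation*}
  for a geometric map $f$ and a rational function $\phi$ with
  $\phi(0)=0$ and $\phi(\infty)=\infty$. Conversely, every such pair
  defines a dominant meromorphic map. It is holomorphic if and only if
  $\phi(\lambda)=a\lambda$ for some $a\in\CC^*$.
\end{theorem}
\begin{proof}
  By Corollary \ref{cor:divisors}(2), $\lambda'\circ F$ is a rational
  function $\phi(\lambda)$. After conjugating $X'$ if necessary,
  $\phi(0)\neq\infty$. Theorem \ref{thm:hodge} then gives $\phi(0)=0$
  and the formula for $F$.

  Suppose that $\phi(\infty)\neq\infty$. Theorem \ref{thm:hodge},
  applied to $\Xbar$, shows that $f$ is also algebraic as a map from
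  $\Conn^{-d}(\Xbar,G)$ to $\Conn^{d'}(X',G')$. For a nonconstant
  rational function $w$ on the latter, $w\circ f$ is then meromorphic on
  all of $Z$. This contradicts Corollary \ref{cor:divisors}(2).

  Conversely, let $\phi$ and $f$ be given. On the first chart, and away
  from the poles of $\phi$, the map $F$ is $\hat f$ followed by
  \begin{equation*}
    (\lambda,E,D)\longmapsto
    \big(\phi(\lambda),E,(\phi(\lambda)/\lambda)\,D\big).
  \end{equation*}
  This is holomorphic wherever $\phi(\lambda)/\lambda\neq0$ or $E$ is
  stable. The poles of $\phi$ are treated symmetrically on the other
  chart. So $F$ is holomorphic outside proper algebraic subsets of
  finitely many fibers, and it is holomorphic everywhere if
  $\phi(\lambda)=a\lambda$.

  For any other $\phi$, the function $\phi(\lambda)/\lambda$ has a zero
  $\lambda_0\in\CC$. Suppose that $F$ is holomorphic. It sends a dense
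  subset of the fiber over $\lambda_0$, and hence the whole fiber, into
  $\calM^{d'}(X',G')$. Letting $\lambda\to\lambda_0$ in
  $F(\lambda,\rho)$, and using that $f$ is surjective, we find that
  $\lim_{t\to0}(t,\rho')$ has zero Higgs field for every $\rho'$. To
  contradict this, it suffices to find a stable $\CC^*$--fixed Higgs
  bundle of type $d'$ with $\theta\neq0$, because its twistor line is
  the closure of an orbit.

  We may pass to the adjoint group. Take a bundle for a maximal torus
  whose line bundles for the simple roots are $K_{X'}^{-1}(D_i)$, with
  $D_i$ effective of degree $0$ or $1$. Let $\theta$ be given by the
  canonical sections of the $\calO(D_i)$. This Higgs bundle is fixed by
  $\CC^*$. Since $\theta$ is generically regular nilpotent, only the
  standard parabolic reductions contain it, and these have negative
  degree. So it is stable. All types occur, since for each simple factor
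  every class of coweights modulo coroots contains $0$ or a fundamental
  coweight.
\end{proof}

\begin{corollary} \label{cor:simple}
  Every bimeromorphic map between two of these Deligne--Hitchin moduli
  spaces is biholomorphic, and $\CC^*$ has finite index in
  $\Aut\MDH^d(X,G)$. If $G$ is simple, then the geometric maps are the
  maps \eqref{eq:simple}. In that case $\MDH^{d'}(X',G')$ is
  bimeromorphic to $\MDH^d(X,G)$ if and only if $(X',G',d')$ is
  isomorphic to $(X,G,d)$ or to $(\Xbar,G,-d)$.
\end{corollary}
\begin{proof}
  If $F$ is bimeromorphic, then $\phi$ has degree one, and $\hat f$ is a
  finite map of degree one between normal spaces. There are finitely
  many $f$. This proves the first sentence.

  If $G$ is simple, a geometric map is induced by a geometric
  isomorphism $M\to M'$, with associated isomorphism
  $\tilde\tau:\tilde G\to\tilde G'$. As $\Gamma'$ acts faithfully, this
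  map descends if and only if $\tilde\tau$ takes $\pi_1(G)$ into
  $\pi_1(G')$. Then $\tilde\tau$ induces an isogeny $\tau$, and the
  choice of lift accounts for $\zeta$. The resulting map has degree
  $|\ker\tau|^{2g}$.
\end{proof}

\begin{theorem} \label{thm:dichotomy}
  Let $G$ be simple, and let $F$ be a meromorphic map from $\MDH^d(X,G)$
  to $\MDH^{d'}(X',G')$ which is not a function of $\lambda$ alone. Then
  $F$ is an immersion at a general point. In particular, if
  $(g'-1)\dim G'\leq(g-1)\dim G$, then $F$ is dominant, and
  $X'\cong X$ or $X'\cong\Xbar$.
\end{theorem}
\begin{proof}
  Pull $F$ back to $Z$. As before, $\lambda'\circ F=\phi(\lambda)$, and
  we may assume that $\phi(0)\neq\infty$. Embed $\Hod^{d'}(X',G')$ in a
  projective space. Apply Corollary \ref{cor:divisors} to the pullbacks
  of ratios of homogeneous coordinates. Part (2) shows that $\phi$ is
  nonconstant. Part (1) shows that the class $c\in\rmH^2(M^\circ,\QQ)$
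  of $F^*\calO(1)$ over a small disc is nonzero. As $G$ is simple, $c$
  is a multiple of $[\varpi]$. So $c^n\neq0$, by restriction to $A$.

  For general small $t$, the map $F$ restricts to a holomorphic map
  $f_t:M\to\Conn^{d'}(X',G')$. The target is Stein, so $\calO(1)$ has a
  holomorphic connection on it, with values in K\"ahler differentials.
  Let $\Xi$ be its curvature. The holomorphic $2n$--form $(f_t^*\Xi)^n$
  represents a nonzero multiple of $c^n$, so it is not zero. Hence $f_t$
  has rank $2n$ at a general point, and $F$ has rank $2n+1$.
\end{proof}

Neither hypothesis of Theorem \ref{thm:MDH} can be dropped. Pullback
along any branched covering $X'\to X$ gives a holomorphic map of
Deligne--Hitchin moduli spaces which does not factor through
$\CC\PP^1$, so some condition on $F$ is needed. For an isogeny of
elliptic curves and $G=\SL(2,\CC)$, this map is surjective, so the bound
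on the genus is sharp.

\end{document}
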